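\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\def\L{\mathcal{L}}
\def\O{\mathcal{O}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{Interpolation on ten points by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ciliberto and Miranda
that ten general points of multiplicity $m$ impose the expected number of
conditions on plane curves of degree $d$ when $d/m\geq 174/55$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix positive integers $d,m$ and ten general points in the complex projective
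plane. The curves of degree $d$ having multiplicity at least $m$ at each of the
points form a linear system $\L(d;m^{10})$, whose \emph{expected dimension} is
\[
\max\Big\{-1,\ \binom{d+2}{2}-10\binom{m+1}{2}-1\Big\}.
\]
According to the Segre--Harbourne--Gimigliano--Hirschowitz conjecture, this
should always be the true dimension. Our purpose is to give a simple proof of
the following case.

\begin{theorem}[Ciliberto--Miranda \cite{CM}]\label{thm:main}
If $d/m\geq 174/55$, then the dimension of $\L(d;m^{10})$ is the expected one.
\end{theorem}

The proof in \cite{CM} starts from the degeneration of \cite{CM98} and modifies
it until the central fibre has nine components. It needs Harbourne's results on
anticanonical surfaces, long chains of Cremona transformations, an analysis of
the matching along the double curves, earlier results for small $m$, and
separate arguments for three systems. Related degenerations give emptiness
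results below the ratio $\sqrt{10}$ (see \cite{CDMR}, \cite{P2}).

Nagata's conjecture has recently been proved by OpenAI \cite{OAI} (see the
accounts of Tevelev \cite{T} and Eckl \cite{E}, and Ito \cite{I} for another
route). Together with the Kawamata--Viehweg vanishing theorem, it gives the
expected dimension when $d+3>\sqrt{10}\,(m+1)$. This covers all but finitely
many cases of Theorem \ref{thm:main}. However, among the pairs it misses are
$(174,55)$, $(193,61)$ and $(348,110)$, the three which required separate
treatment in \cite{CM}.

We use neither of these two theorems, but we do borrow the method of
\cite{OAI}, as explained in \cite{T} and \cite{E}. One puts nine of the points
on a cubic, passes to the normal bundle of the cubic, and lets theta functions
tend to monomials. Degenerations to the normal bundle of a cubic were applied
to interpolation earlier by Petrakiev \cite{P1}, \cite{P2}, and the criterion
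for monomials is due to Dumnicki \cite{D}. In \cite{OAI} the method shows that
a jet map is injective. We need it to be surjective, sometimes with no
dimension to spare. What we add is a choice of the parameters, and a count of
lattice points, accurate enough for this.

The criterion for monomials is proved in \S\ref{sec:mono}. The two
degenerations, which are the same for all $d$ and $m$, occupy
\S\ref{sec:first} and \S\ref{sec:second}. They reduce the theorem to counting
the points in the columns of an explicit subset of $\Z^2$. This is done in
\S\ref{sec:count} for every pair but $(174,55)$, and in \S\ref{sec:174} for
that pair. Apart from semicontinuity, the only geometry required is
Riemann--Roch on an elliptic curve and its embedding as a plane cubic.

The count gives somewhat more than Theorem \ref{thm:main}: it applies whenever
$117d\geq 370m+10$ (Remark \ref{rem:more}). As for $\L(174;55^{10})$, it is
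empty because a certain set of lattice points has columns of sizes
$1,2,\ldots,55$.

\section{Jets of monomials}\label{sec:mono}

Throughout the paper we assume $d>3m$ and, as in \cite{CM}, we put
\[
\alpha=d-3m,\qquad \ell=19m-6d,\qquad\text{so that}\qquad m=6\alpha+\ell.
\]
The hypothesis of Theorem \ref{thm:main} then reads $\alpha\geq 9\ell$.

Let $J=\C\{x-1,y-1\}/(x-1,y-1)^m$ be the space of jets of order less than $m$
at $(1,1)\in\C^2$. It has dimension $\binom{m+1}{2}$. We say that a set of
functions, holomorphic near $(1,1)$, \emph{spans $J$} if their classes do.

\begin{remark}\label{rem:open}
Suppose that finitely many holomorphic functions depend on a parameter, and
converge uniformly near $(1,1)$ as the parameter tends to $0$. If the limits
span $J$, then so do the functions for all small values of the parameter.
Indeed the Taylor coefficients converge, and a nonzero minor stays nonzero.
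\end{remark}

For a finite set $D\subset\Z^2$, the $i$-th \emph{column} of $D$ consists of
its points with first coordinate $i$. We write $c_i$ for their number.

\begin{lemma}[cf. {\cite[Proposition 13]{D}}]\label{lem:mono}
The monomials $x^iy^j$, $(i,j)\in D$, span $J$ provided that
\begin{equation}\label{eq:columns}
\text{for each $k=1,\ldots,m$ there are at least $k$ integers $i$ with $c_i>m-k$.}
\end{equation}
\end{lemma}

\begin{proof}
Use the local coordinates $u=\log x$, $v=\log y$. Every linear form on $J$ is
given by $f\mapsto (P(\partial_u,\partial_v)f)(0,0)$ for a polynomial $P(X,Y)$
of degree less than $m$, and its value on $x^iy^j=e^{iu+jv}$ is $P(i,j)$.
So we must show that $P=0$ if $P$ vanishes on $D$.

By \eqref{eq:columns} we can successively choose distinct integers
$i_1,\ldots,i_m$ with $c_{i_k}>m-k$. Suppose that
$P=(X-i_1)\cdots(X-i_{k-1})Q$. Then $Q$ has degree at most $m-k$ and vanishes
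at more than $m-k$ points of the line $X=i_k$, so $X-i_k$ divides $Q$.
By induction $P$ is divisible by a polynomial of degree $m$, hence it is zero.
\end{proof}

\section{The first degeneration: approaching a cubic}\label{sec:first}

Let $C\subset\P^2$ be a smooth cubic with equation $F=0$, and let
$p_1,\ldots,p_9$ be distinct points of $C$. Let $V$ be the space of forms of
degree $d$ with multiplicity at least $m$ at these nine points. For integers
$j$ with $-\alpha/3\leq j\leq m$ put
\[
W_j=\begin{cases}
H^0\big(C,\O_C(\alpha+3j)(-jp_1-\cdots-jp_9)\big)&\text{if } j>0,\\
H^0\big(C,\O_C(\alpha+3j)\big)&\text{if } j\leq 0.
\end{cases}
\]

\begin{lemma}\label{lem:lift}
One has $\dim V=\binom{d+2}{2}-9\binom{m+1}{2}$. Every $g\in W_j$ is the
restriction to $C$ of a form $G$ such that $F^{m-j}G\in V$.
\end{lemma}

\begin{proof}
Let $V_j\subseteq V$ be the subspace of forms divisible by $F^{m-j}$. Thus
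$V_m=V$, and $V_j=0$ for $j<-\alpha/3$. If $F^{m-j}G\in V_j$, then $G$ has
degree $\alpha+3j$ and multiplicity at least $j$ at the nine points. So
$F^{m-j}G\mapsto G|_C$ gives an injection $V_j/V_{j-1}\to W_j$.

For $j>0$ the line bundle defining $W_j$ has degree $3\alpha>0$, whence
$\dim W_j=3\alpha$. For $j\leq0$, the space $W_j$ consists of the forms of
degree $\alpha+3j$ modulo $F$, and these dimensions add up to
$\binom{\alpha+2}{2}$. Therefore
\[
\binom{d+2}{2}-9\binom{m+1}{2}\leq\dim V\leq\sum_j\dim W_j
=3\alpha m+\binom{\alpha+2}{2}.
\]
The two ends are equal, since $d=\alpha+3m$. So equality holds throughout, and
all the injections are bijective.
\end{proof}

We now let the tenth point tend to $C$. Let $\varphi$ be a holomorphic map from
a neighbourhood of $1\in\C$ to $\C^3\setminus\{0\}$ such that
$F(\varphi(x))=0$. An element $g\in W_j$ is a form modulo $F$, so the function
$g(\varphi(x))$ is well defined.

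\begin{proposition}\label{prop:first}
If the functions $y^{m-j}g(\varphi(x))$, for $-\alpha/3\leq j\leq m$ and
$g\in W_j$, span $J$, then $\L(d;m^{10})$ has the expected dimension.
\end{proposition}

\begin{proof}
As $C$ is smooth, there is $w\in\C^3$ such that the directional derivative
$\partial_wF$ is nonzero at $\varphi(1)$. For $(x,y)$ near $(1,0)$ set
\[
\Phi(x,y)=\varphi(x)+\frac{y}{(\partial_wF)(\varphi(x))}\,w,
\qquad\text{so that}\qquad F(\Phi(x,y))=y+O(y^2).
\]
If $g$ and $G$ are as in Lemma \ref{lem:lift}, then
\[
\varepsilon^{j-m}\,(F^{m-j}G)(\Phi(x,\varepsilon y))\longrightarrow
y^{m-j}g(\varphi(x))\qquad\text{as }\varepsilon\to0,
\]
uniformly near $(1,1)$. Let $g$ run over bases of the $W_j$. By Remark
\ref{rem:open}, for small $\varepsilon\neq0$ the linear map
\[
V\longrightarrow J,\qquad H\longmapsto H(\Phi(x,\varepsilon y)),
\]
is surjective. Its kernel contains every $H\in V$ with multiplicity at least
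$m$ at the point $p_{10}=[\Phi(1,\varepsilon)]\in\P^2$. In particular $p_{10}$
is not one of $p_1,\ldots,p_9$, since the map is not zero. By Lemma
\ref{lem:lift}, the forms of degree $d$ with multiplicity at least $m$ at
$p_1,\ldots,p_{10}$ make up a space of dimension at most
$\binom{d+2}{2}-10\binom{m+1}{2}$. By semicontinuity this bound holds for ten
general points, and the opposite inequality always holds.
\end{proof}

\section{The second degeneration: theta functions}\label{sec:second}

Let $0<q<1$ and consider the elliptic curve $E=\C^*/q^{\Z}$. For an integer
$n>0$ and a real number $\gamma$, let $\Theta(n,\gamma)$ be the space of
holomorphic functions on $\C^*$ such that
\[
f(qx)=q^{\gamma}x^{-n}f(x).
\]
These are the sections of the line bundle on $E$ with multiplier
$q^\gamma x^{-n}$, which has degree $n$ by the argument principle. Under tensor
product of such bundles, the pairs $(n,\gamma)$ add.

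\begin{lemma}\label{lem:theta}
For each integer $i$ with $\gamma<i<\gamma+n$, the series
\[
\theta^{n,\gamma}_i(x)=\sum_{k\in\Z}q^{k(i-\gamma)+nk(k-1)/2}\,x^{i+nk}
\]
belongs to $\Theta(n,\gamma)$, and tends to $x^i$ as $q\to0$, uniformly on
compact subsets of $\C^*$.
\end{lemma}

\begin{proof}
Let $e_k$ be the exponent of $q$. It grows quadratically, so the series
converges on $\C^*$. The identity $e_{k+1}-e_k=i+nk-\gamma$ gives the
functional equation. This difference is positive for $k\geq0$ and negative for
$k<0$, so $e_k>e_0=0$ for all $k\neq0$. The limit follows by dominated
convergence.
\end{proof}

Now take real numbers $h,\lambda$ with
\begin{equation}\label{eq:adm}
3h<\lambda<3h+9.
\end{equation}
Let $D(h,\lambda)$ be the set of points $(i,j)\in\Z^2$ of the following three
types:
\begin{itemize}
\item[(a)] $0\leq j\leq m$ and
$\alpha h+\lambda j<i<\alpha h+\lambda j+3\alpha$;
\item[(b)] $-\alpha/3<j<0$ and $(\alpha+3j)h<i<(\alpha+3j)(h+3)$;
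\item[(c)] the point $(0,-\alpha/3)$, if $3$ divides $\alpha$.
\end{itemize}
Its shape is a parallelogram with a triangle attached to the lower side.

\begin{proposition}\label{prop:second}
If $D(h,\lambda)$ satisfies \eqref{eq:columns} for some $h,\lambda$ as in
\eqref{eq:adm}, then $\L(d;m^{10})$ has the expected dimension.
\end{proposition}

\begin{proof}
A basis $\varphi=(\varphi_0,\varphi_1,\varphi_2)$ of $\Theta(3,h)$ embeds $E$
as a smooth plane cubic $C$. For $n>0$, the map $g\mapsto g(\varphi(x))$
identifies $H^0(C,\O_C(n))$ with $\Theta(3n,nh)$.

By \eqref{eq:adm}, Lemma \ref{lem:theta} applies to
$\sigma=\theta_0^{9,\,3h-\lambda}$, so $\sigma\to1$ as $q\to0$. This is a
nonzero series in $x^9$, and the ninth roots of unity act freely on $E$. Hence
the nine zeros of $\sigma$ on $E$ are distinct. We take them as
$p_1,\ldots,p_9$.

To each $(i,j)\in D(h,\lambda)$ we attach a function, writing $n=\alpha+3j$:
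\[
f_{ij}=\begin{cases}
\sigma^j\,\theta_i^{3\alpha,\ \alpha h+\lambda j}&\text{for type (a)},\\
\theta_i^{3n,\ nh}&\text{for type (b)},\\
1&\text{for type (c)}.
\end{cases}
\]
Each $f_{ij}$ is of the form $g(\varphi(x))$ with $g\in W_j$. This is clear for
types (b) and (c). For type (a), $f_{ij}$ vanishes to order at least $j$ at the
nine points, and it lies in $\Theta(3n,nh)$ because
\[
j\cdot(9,\,3h-\lambda)+(3\alpha,\,\alpha h+\lambda j)=(3n,\,nh).
\]

As $q\to0$, the functions $y^{m-j}f_{ij}(x)$ tend to the monomials
$x^iy^{m-j}$. These span $J$ by Lemma \ref{lem:mono}, since replacing $j$ by
$m-j$ does not change the sizes of the columns. By Remark \ref{rem:open},
Proposition \ref{prop:first} applies for small $q$.
\end{proof}

\section{Counting the columns}\label{sec:count}

It remains to choose $h$ and $\lambda$. From now on $c_i$ refers to
$D(h,\lambda)$. We put
\[
r=\alpha(h+3),
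\]
which is the abscissa of the lower right corner of the parallelogram. The next
lemma disposes of the columns to the right of this corner. (Upper bounds of a
similar shape are used in \cite[\S2]{T}.)

\begin{lemma}\label{lem:tent}
Assume \eqref{eq:adm}, $0<\lambda<1$ and $\lambda m\leq3\alpha$. If
\begin{equation}\label{eq:left}
c_i>m-\frac{r-i}{1-\lambda}\qquad\text{for all integers } i\leq r,
\end{equation}
then $\L(d;m^{10})$ has the expected dimension.
\end{lemma}

\begin{proof}
Let $i>r$. For $j\leq m$ we have $\alpha h+\lambda j\leq r<i$. So $(i,j)$ is
of type (a) whenever $(i-r)/\lambda<j\leq m$, and therefore
$c_i\geq m-(i-r)/\lambda$. Together with \eqref{eq:left}, this gives $c_i>m-k$
for all $i$ such that
\[
r-(1-\lambda)k\leq i<r+\lambda k.
\]
This half-open interval has length $k$, so it contains $k$ integers. Thus
\eqref{eq:columns} holds, and Proposition \ref{prop:second} applies.
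\end{proof}

\subsection{The ratio is at least 19/6}

In this range the parallelogram is enough.

\begin{proposition}\label{prop:easy}
If $\ell\leq0$, then $\L(d;m^{10})$ has the expected dimension.
\end{proposition}

\begin{proof}
Take $h=1/(8\alpha)$ and $\lambda=1/2$. Then \eqref{eq:adm} holds, and
$\lambda m\leq 3\alpha$ because $m=6\alpha+\ell$. Let $i\leq r=3\alpha+1/8$ be
an integer and put $z=r-i>0$. For every integer $j$ with $0\leq j<m-2z$ we have
$\alpha h+j/2<r-z=i$, so $(i,j)$ is of type (a). As $2z$ is not an integer,
this gives $c_i>m-2z$, which is \eqref{eq:left}.
\end{proof}

\subsection{The ratio is less than 19/6}

Here the triangle is needed too. We arrange for $r$ to be half an odd integer,
which controls the rounding errors.

\begin{proposition}\label{prop:main}
If $\ell\geq1$ and $6\alpha\geq19(2\ell+1)$, then $\L(d;m^{10})$ has the
expected dimension.
\end{proposition}

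\begin{proof}
Take
\[
h=\frac{2\ell+1}{2\alpha},\qquad \lambda=\frac{3}{6+h}.
\]
By hypothesis $0<h\leq3/19$, so
\begin{equation}\label{eq:half}
h(h+3)\leq\frac{180}{361}<\frac12 .
\end{equation}
In particular $h(h+6)<1$. Thus $3h<\lambda<1/2$, and \eqref{eq:adm} holds.
The definitions give
\begin{equation}\label{eq:ids}
r=3\alpha+\ell+\frac12,\qquad
\frac{3\alpha}{\lambda}=\frac{r}{1-\lambda}=\alpha(6+h)=m+\frac12 .
\end{equation}
Hence $\lambda m<3\alpha$, and by Lemma \ref{lem:tent} we only have to check
\eqref{eq:left}.

\smallskip
\emph{The columns with $i\leq\ell$.}
By \eqref{eq:ids} the right hand side of \eqref{eq:left} equals
$i/(1-\lambda)-1/2$. This is negative for $i\leq0$, and less than $2i$ for
$i>0$. Let $1\leq i\leq\ell$, so that $i/h<\alpha$. Through $n=\alpha+3j$, the
points of type (b) in the $i$-th column correspond to the integers
$n\equiv\alpha\pmod 3$ with
\[
\frac{i}{h+3}<n<\frac ih .
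\]
This interval has length $3i/(h(h+3))$, which exceeds $6i$ by \eqref{eq:half}.
So $c_i\geq2i$, as required.

\smallskip
\emph{The columns with $\ell<i\leq r$.}
Now $i>\alpha h=\ell+1/2$. Put $z=r-i$. By \eqref{eq:ids}, $2z$ is a positive
integer. Let $a$ and $b$ be the numbers of points of types (a) and (b) in the
$i$-th column.

For $k\geq1$, the point $(i,-k)$ is of type (b) if and only if
$i<(\alpha-3k)(h+3)$, since this inequality and $i>\alpha h>0$ imply the other
conditions. So $b$ is the number of integers $k\geq 1$ with $3k(h+3)<z$.
It follows that $z\leq3(b+1)(h+3)$, and \eqref{eq:half} gives
\begin{equation}\label{eq:b}
\frac{hz}{3}<\frac{b+1}{2}.
\end{equation}

The point $(i,j)$ is of type (a) if and only if
\[
0\leq j<\frac{3\alpha-z}{\lambda}=m+\frac12-2z-\frac{hz}{3};
\]
note that the upper bound is less than $m$. So $a$ is at least this bound, and
\eqref{eq:b} yields $a>m-2z-b/2$. Both sides of the last inequality lie in
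$\frac12\Z$, hence $a\geq m-2z-b/2+1/2$. Using \eqref{eq:b} once more, we find
\[
c_i\geq a+b\geq m-2z+\frac{b+1}{2}>m-2z+\frac{hz}{h+3}
=m-\frac{z}{1-\lambda}.
\]
This is \eqref{eq:left}.
\end{proof}

\begin{remark}\label{rem:more}
One has $6\alpha-19(2\ell+1)=2(117d-370m)-19$. So Propositions \ref{prop:easy}
and \ref{prop:main} give the expected dimension whenever $117d\geq370m+10$.
For comparison, $\sqrt{10}\approx3.16228$, $370/117\approx3.16239$ and
$174/55\approx3.16364$.
\end{remark}

\section{The remaining case}\label{sec:174}

Assume $d/m\geq174/55$, that is, $\alpha\geq9\ell$. If $\ell\leq0$, then
Proposition \ref{prop:easy} applies. If $\ell\geq2$, then
$6\alpha\geq54\ell\geq38\ell+19$, and Proposition \ref{prop:main} applies.
It also applies if $\ell=1$ and $\alpha\geq10$. This leaves only $\ell=1$,
$\alpha=9$, so the next statement completes the proof of Theorem
\ref{thm:main}.

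\begin{proposition}
The system $\L(174;55^{10})$ has the expected dimension, i.e., it is empty.
\end{proposition}

\begin{proof}
Take $h=2/27$ and $\lambda=27/55$, which satisfy \eqref{eq:adm}. The point of
type (c) lies in the column $i=0$. The points of type (b) form two rows, with
$1\leq i\leq9$ and $1\leq i\leq18$. The points of type (a) are given by
\[
0\leq j\leq55,\qquad \frac23+\frac{27}{55}\,j<i<\frac23+\frac{27}{55}\,j+27 .
\]
For $1\leq i\leq27$ consider the number
\[
t_i=\frac{55}{27}\Big(i-\frac23\Big)=2i-1+\frac{3i-29}{81},
\]
which is not an integer. Among the $56$ values of $j$, those with $j<t_i$ give
the points of type (a) in column $i$, and those with $j>t_i$ give the points in
column $i+27$. The number of the former is $2i-1$ if $i\leq9$, and $2i$ if
$i\geq10$. The columns are therefore as follows:
\[
\begin{array}{c|c|l}
i& c_i&\text{values}\\ \hline
0&1&1\\
1,\ldots,9&(2i-1)+2&3,5,\ldots,19\\
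10,\ldots,18&2i+1&21,23,\ldots,37\\
19,\ldots,27&2i&38,40,\ldots,54\\
28,\ldots,36&111-2i&55,53,\ldots,39\\
37,\ldots,54&110-2i&36,34,\ldots,2
\end{array}
\]
Each of the numbers $1,2,\ldots,55$ occurs exactly once. So
\eqref{eq:columns} holds, and Proposition \ref{prop:second} applies. The
expected dimension is $-1$, because $\binom{176}{2}=15400=10\binom{56}{2}$.
\end{proof}

\end{document}
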